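\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cW}{{\cal W}}
\newcommand{\dd}{\ddagger}
\newcommand{\de}{\partial}

\begin{document}

\title{$c=1$ Matrix Model from String Field Theory\\ on Higher ZZ-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the cubic open string field theory on an arbitrary stack of $(m,n)$ ZZ-branes in 2d bosonic string theory is classically equivalent, to all orders in the fields, to the gauged $c=1$ matrix model with quadratic action. An $(m,n)$ brane contributes $mn$ eigenvalues. Its extra tachyons are accounted for by a constant imaginary Wilson line, and its reality condition selects a gauge group $U(p,q)$. The main step is to show that boundary ground ring operators give an isomorphism between the $(1,n)$ brane and $n$ branes of type $(1,1)$, and that this lifts to an exact off-shell relation between the two string field theories. The same argument identifies the $(1,n)$ ZZ-instanton with a point in the moduli space of $n$ elementary instantons.
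\end{abstract}

\tableofcontents

\section{Introduction}

Two dimensional string theory allows us to test, term by term, the idea that a matrix model is the open string field theory of a set of D-branes. The eigenvalues of the $c=1$ matrix model were identified in \cite{MV,KMS,Sen} with unstable D0-branes, namely the ZZ-branes \cite{ZZ} of type $(1,1)$. Takayanagi and Terashima \cite{TT} turned this into a sharp claim: the classical string field theory action of $N$ such branes becomes the quadratic matrix model action after a non-singular field redefinition. Working in boundary string field theory (BSFT), they constructed the redefinition through cubic order. They also showed that the four tachyon amplitude vanishes, and argued for the higher amplitudes by continuation from $c<1$. They left Witten's cubic theory \cite{Witten} as an open problem. More recently, the symplectic form and the energy of rolling solutions have been studied in the cubic theory \cite{CMY,BP}.

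However, the $(1,1)$ brane is only the first member of a family labeled by two positive integers $(m,n)$, and the other members pose a puzzle. The $(1,n)$ brane carries $n$ Virasoro families of open strings, with tachyons that grow as fast as $e^{nt}$. The matrix model has one tachyon, which grows as $e^t$, and seems to have no room for such a brane. Nevertheless, the $(1,n)$ boundary conditions have been matched with non-perturbative terms of the matrix model \cite{Alex,BRY,Kaushik}. Those comparisons concern closed string observables. The meaning of the higher ZZ-branes as dynamical objects in the matrix model was raised as an open question in \cite{CMY}.

We answer this question at the classical level by extending the equivalence of \cite{TT} to all ZZ-branes and to all orders, in the cubic theory. First we show that the $(1,n)$ brane is isomorphic to $n$ elementary branes in BRST cohomology. Next we lift this isomorphism to the off-shell actions. Finally we bring the resulting action to the quadratic form.

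The first step is close in spirit to the Seiberg--Shih relations among branes of the minimal string \cite{SS}. It uses the boundary version \cite{Kostov,BM} of Witten's ground ring \cite{GR}. The closest earlier idea known to us is due to Hosomichi \cite{Hoso}, who extended the Seiberg--Shih relations to FZZT boundary segments by placing ground ring elements at their ends. The second step combines the idea of intertwining string fields \cite{EM} with graded Chan--Paton factors \cite{Laz} and the mapping cylinder construction of homological algebra. The third uses the methods of local BRST cohomology \cite{BBH}. A related removal of higher time derivatives in a nonlocal scalar model was studied in \cite{EFZ}.

In section two we describe the setting and state the main claim, which we prove in section three. In section four we check it against the known tension and spectrum, and describe the classical solutions. Section five applies the argument to ZZ-instantons. Section six summarizes the results and their limits.

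\section{Main Claim: $c=1$ Matrix Model from Every ZZ-brane}

We set $\alpha'=1$. The world-sheet theory consists of $X^0$ with Neumann boundary condition, the $c=25$ Liouville theory and the $bc$ ghosts. The boundary operator $e^{\kappa X^0}$ has weight $\kappa^2$ and generates a Fock module $F_\kappa$. We call $\kappa$ the exponent.

For $j=0,\frac12,1,\dots$, let $\cL_j$ be the irreducible $c=25$ Virasoro module of weight $1-(j+1)^2$. In terms of Verma modules,
\begin{equation}
0\to M(1-j^2)\to M(1-(j+1)^2)\to\cL_j\to0 .\label{res}
\end{equation}
McRae and Yang proved that finite sums of the $\cL_j$ form a rigid semisimple tensor category, whose fusion product $\boxtimes$ obeys the $sl_2$ rules \cite{MY}. The ZZ boundary theory is the Cardy-type theory built on this category \cite{ZZ,Runkel,CER}. A boundary condition is an object $a$. The boundary operators between $a$ and $a'$ form the module $a\boxtimes a'^\vee$, and their OPE is the evaluation map on the common boundary condition.

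The $(1,n)$ brane is $\cL_{(n-1)/2}$, and we write $o=\cL_0$ for the $(1,1)$ brane. At $c=25$ the $(m,n)$ boundary state is the sum of the $(1,k)$ states with $k=|m-n|+1,|m-n|+3,\dots,m+n-1$. We take this sum, $\cL_{(m-1)/2}\boxtimes\cL_{(n-1)/2}$, as the definition of the $(m,n)$ brane.

Let $\cA_{aa'}$ be the space of string fields with ends on $a$ and $a'$. The action on a stack $Y$ is
\begin{equation}
S_Y=-\frac1{g_s}\Tr\Big(\frac12\Psi Q\Psi+\frac13\Psi^3\Big),\qquad \Psi\in\cA_{YY},\quad\Psi^\dd=\Psi .\label{sft}
\end{equation}
Star products are implicit, and we include all ghost numbers to obtain the Batalin--Vilkovisky (BV) action. We work with the standard rules of the cubic theory:
\begin{itemize}
\item The product is associative with a unit, the trace is cyclic, and $Q$ is a derivation. The conjugation $\dd$ is antilinear, reverses products, and sends $e^{\kappa X^0}$ to $e^{\bar\kappa X^0}$.
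\item BRST cohomology is computed in the Fock space, and the star product induces the OPE on it. The unit is cohomologous to the $SL(2)$ vacuum.
\item Off-shell tree diagrams in Siegel gauge are meromorphic in the exponents. Their poles come only from internal states with $L_0=0$.
\end{itemize}

A redefinition with poles on the mass shell could remove genuine interactions, so we must say what non-singular means. Fix any $R>0$, as large as we like. A term of order $k$ in the fields has a kernel that depends on exponents $\kappa_1,\dots,\kappa_k$. We call it {\it regular} if the kernel is holomorphic on
\begin{equation}
\sum_i\kappa_i=0,\qquad\sum_i|{\rm Im}\,\kappa_i|<R .\label{tube}
\end{equation}
This domain contains all real exponents, and hence all the on-shell points of all ZZ-branes. Gluing regular kernels into a tree gives a regular kernel.

We call two BV actions {\it equivalent} if they are connected by a chain of the following operations and their inverses:
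\begin{enumerate}
\item[(i)] an invertible canonical transformation, given by a formal power series with regular kernels;
\item[(ii)] integrating out at tree level a set of {\it trivial fields}, that is, fields on which the BRST operator has a contracting homotopy with no poles in the domain. This homotopy is their propagator.
\end{enumerate}
Both operations preserve the tree amplitudes and the perturbative solutions modulo gauge transformations \cite{Kajiura}. The chain may depend on $R$.

Our main claim is the following. {\it Let $Y$ be any finite stack of ZZ-branes of types $(m_a,n_a)$, and let $N=\sum_am_an_a$. Then the string field theory (\ref{sft}) is equivalent, to all orders in the fields, to the $N\times N$ matrix model}
\begin{equation}
S=\frac1{g_s}\int dt\,\Tr\Big[\frac12(D_t\Phi)^2+\frac12\Phi^2\Big],\qquad D_t=\de_t-[W,\cdot\,]-i[A_0,\cdot\,].\label{mm}
\end{equation}
{\it Here $W$ is a constant diagonal matrix, to which an $(m,n)$ brane contributes the $mn$ eigenvalues}
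\begin{equation}
w'+w'',\qquad w'=-\tfrac{m-1}2,\dots,\tfrac{m-1}2,\qquad w''=-\tfrac{n-1}2,\dots,\tfrac{n-1}2 .\label{wts}
\end{equation}
{\it The fields $\Phi$ and $A_0$ are Hermitian with respect to a non-degenerate form $\eta$ that pairs the eigenvalue $w$ of $W$ with $-w$. The gauge group is $U(p,q)$, where $(p,q)$ is the signature of $\eta$. The equivalence respects time translations and the reality conditions.}

For a single $(1,n)$ brane the gauge group is therefore $U(\lceil n/2\rceil,\lfloor n/2\rfloor)$. For an ordinary stack of $(1,1)$ branes we have $W=0$ and $\eta>0$, and (\ref{mm}) is the action proposed in \cite{TT} without its constant term.

\section{Proof of the Equivalence}

We compute the BRST cohomology in section 3.1 and use it to split the higher branes in section 3.2. In section 3.3 we show that the string field theory on $Y$ is equivalent to that on $N$ elementary branes with Chan--Paton metric $\eta$. In section 3.4 we reduce the latter to the matrix model. We write $A\simeq A'$ when $A-A'$ is BRST exact.

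\subsection{BRST Cohomology of ZZ Strings}

For $\kappa\notin\frac12{\mathbb Z}$, the module $F_\kappa$ is an irreducible Verma module. For $\kappa\in\frac12{\mathbb Z}$ we have $F_\kappa=U_{|\kappa|}\oplus U_{|\kappa|+1}\oplus\cdots$, where $U_l$ is the irreducible $c=1$ module of weight $l^2$. The following computation is of the standard type \cite{FGZ,LZ}; see also \cite{FS} for generic central charge.

\medskip\noindent{\bf Lemma 1.} {\it The relative BRST cohomology of $\cL_j\otimes F_\kappa$ vanishes for $\kappa\notin\frac12{\mathbb Z}$. That of $\cL_j\otimes U_l$ is one dimensional at ghost number $g$ for
\[
(g,l)=(0,j),\quad(1,j+1),\quad(1,j-1),\quad(2,j),
\]
and vanishes otherwise.}

\medskip\noindent{\it Proof.} A Verma module is free over the negative Virasoro modes. For a $c=1$ module $U$, the reduction formula of \cite{FGZ} therefore gives
\begin{equation}
H^{1+i}_{\rm rel}\big(M(1-r^2)\otimes U\big)=H^i({\rm Vir}_+,U)_{r^2}.
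\end{equation}
The subscript is the $L_0$ weight, so that $H^0$ counts the primaries of weight $r^2$.

A dual Verma module $M^*(h)$ has only $H^0$, which is one dimensional and has weight $h$. This covers $F_\kappa$ with $\kappa\notin\frac12{\mathbb Z}$, which contributes nothing for $r\in\frac12{\mathbb Z}$.

For $U_l$, use the exact sequence $0\to U_l\to M^*(l^2)\to M^*((l+1)^2)\to0$. It shows that $M(1-r^2)\otimes U_l$, with $r\ge0$, has one class at $g=1$ if $r=l$, one class at $g=2$ if $r=l+1$, and nothing else. Now insert this into the long exact sequence of (\ref{res}). The module with $r=j+1$ gives $(1,j+1)$ and $(2,j)$. The submodule with $r=j$ gives $(0,j)$ and $(1,j-1)$, since its ghost number is lowered by one. For no $l$ do the two modules have classes of the same ghost number, so nothing cancels. $\square$

\medskip
The absolute cohomology vanishes whenever the relative one does. The two agree at $g=0$, because there are no relative classes with $g<0$. We will use two consequences.
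\begin{enumerate}
\item[(a)] $H^0(\cL_j\otimes F_\kappa)$ is one dimensional for $\kappa=-j,\dots,j$ and zero otherwise. Its matter part lies in $U_j$. In particular, $H^0(\cA_{oo})$ is spanned by the unit.
\item[(b)] Define the level $\ell$ by $L_0=\kappa^2+\ell-1$. The cohomology of $\cA_{oo}$ sits at $\kappa=0,\pm1$. Hence the BRST complex at any level $\ell\ge2$ is exact for every complex $\kappa$.
\end{enumerate}

\subsection{Splitting of Higher ZZ-branes via the Ground Ring}

Let $a$ be any ZZ boundary condition and put $a'=\cL_{1/2}\boxtimes a$. The identity operator of $a$ gives canonical copies of $\cL_{1/2}$ inside
\[
a'\boxtimes a^\vee=\cL_{1/2}\boxtimes(a\boxtimes a^\vee),\qquad a\boxtimes a'^\vee=(a\boxtimes a^\vee)\boxtimes\cL_{1/2}^\vee .
\]
Let $\psi$ and $\bar\psi$ be their primaries, of weight $-5/4$. The OPE of $\bar\psi$ with $\psi$ is the evaluation map of $\cL_{1/2}$, so it contains only the family of the identity $1_a$. We normalize it as
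\begin{equation}
\bar\psi(x)\psi(0)=x^{5/2}\big(1_a+O(x^2)\big).\label{ope}
\end{equation}
The OPE in the opposite order lies in $\cL_{1/2}\boxtimes\cL^\vee_{1/2}=\cL_0\oplus\cL_1$, where $\cL_0$ is the family of $1_{a'}$.

Define the ghost number zero operators
\begin{equation}
O_\pm=(bc+L^L_{-1}-L^X_{-1})\,e^{\pm X^0/2}\psi,\qquad
\bar O_\pm=(bc+L^L_{-1}-L^X_{-1})\,e^{\pm X^0/2}\bar\psi ,
\end{equation}
where $L^L$ and $L^X$ are the Liouville and matter Virasoro generators. They are BRST closed. Indeed, for $|v\rangle=e^{\pm X^0/2}\psi(0)|0\rangle$ we have
\begin{align}
Q\,b_{-2}c_1|v\rangle&=\big[c_1(L^L_{-2}+L^X_{-2})+3c_{-1}\big]|v\rangle,\nonumber\\
Q(L^L_{-1}-L^X_{-1})|v\rangle&=\big[c_1\big((L^L_{-1})^2-(L^X_{-1})^2\big)-3c_{-1}\big]|v\rangle .
\end{align}
The sum vanishes because both $L^L_{-2}+(L^L_{-1})^2$ and $L^X_{-2}-(L^X_{-1})^2$ annihilate $|v\rangle$.

\medskip\noindent{\bf Lemma 2.} {\it These operators satisfy}
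\begin{equation}
\bar O_\pm O_\pm\simeq0,\qquad\bar O_\mp O_\pm\simeq-6\cdot1_a,\qquad
O_+\bar O_-+O_-\bar O_+\simeq-6\cdot1_{a'} .\label{iso}
\end{equation}

\noindent{\it Proof.} The first product lies in $\cL_0\otimes F_{\pm1}$, which has no cohomology at ghost number zero by (a).

The second lies in $\cL_0\otimes F_0$, so its class is a multiple of the vacuum. The multiple is the vacuum component of the OPE, because the dual state $\langle0|c_{-1}c_0c_1$ is BRST closed. The Liouville and matter two point functions are $G_L=x^{5/2}$ and $G_X=x^{-1/2}$. The product of two ghost currents $bc$ has vacuum component $x^{-2}$, and a single current has none. We obtain
\begin{equation}
x^{-2}G_LG_X-\big(G_L''G_X-2G_L'G_X'+G_LG_X''\big)=1-\Big(\frac{15}4+\frac52+\frac34\Big)=-6 .
\end{equation}

For the third relation put $P=-\frac16(O_+\bar O_-+O_-\bar O_+)$. It lies in $(\cL_0\oplus\cL_1)\otimes F_0$. By (a), the ghost number zero cohomology there has two classes. One is $1_{a'}$. The other has its matter part in $U_1$, the family of $\de X^0$, and is odd under $X^0\to-X^0$. Since $P$ is even, $P\simeq\rho\,1_{a'}$ for some number $\rho$. The first two relations give $PO_+\simeq O_+$, and they also show that $O_+$ is not exact. Therefore $\rho=1$. $\square$

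\medskip
Lemma 2 says that $a'$ is isomorphic in cohomology to two copies of $a$, through maps with exponents $\pm\frac12$. We now show by induction that every $\cL_j$ is isomorphic to a sum of copies of $o$. If this holds for $\cL_j$, it holds for
\[
\cL_{1/2}\boxtimes\cL_j=\cL_{j+1/2}\oplus\cL_{j-1/2}.
\]
By (a), the ghost number zero cohomology on a sum of copies of $o$ is an ordinary matrix algebra. The projector onto $\cL_{j+1/2}$ is thus represented by an idempotent matrix, and its image is again a sum of copies of $o$. This completes the induction.

Consequently any stack $Y$ is isomorphic to
\begin{equation}
X=o\otimes V,\qquad V=H^0(\cA_{Yo}).
\end{equation}
Let $W$ be the operator on $V$ that measures the exponent. By (a), each summand $\cL_j$ of $Y$ contributes the eigenvalues $-j,\dots,j$. This gives (\ref{wts}) and $\dim V=N$.

Define a Hermitian form on $V$ by $u^\dd v\simeq\eta(u,v)1_o$. It is non-degenerate, because $Y$ is isomorphic to a sum of copies of $o$ and $\dd$ is a bijection. The exponent of $u^\dd v$ is the sum of those of $u$ and $v$, so $\eta$ pairs $w$ with $-w$. We use $\eta$ as the Chan--Paton metric of $X$.

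Representatives of a basis of $V$, with definite exponents, now assemble into a string field $f\in\cA_{YX}$ such that
\begin{equation}
Qf=0,\qquad f^\dd f=1_X-Qh,\qquad ff^\dd=1_Y-Qh' .\label{f}
\end{equation}
Here $h$ and $h'$ are fixed string fields of ghost number $-1$. They do not depend on the exponents of the fields that they will multiply, so they introduce no poles.

\subsection{Field Redefinition between the Two String Field Theories}

The map $\Psi\to f\Psi f^\dd$ does not preserve the action, because $f^\dd f$ is the unit only up to an exact term. We repair this by adding trivial fields.

Let $E$ be a graded Chan--Paton space with basis $e_{-1},e_0,\tilde e_0,e_1$, where the subscript is the ghost number. Give it the differential and Hermitian form
\begin{equation}
de_{-1}=e_0,\qquad d\tilde e_0=e_1,\qquad(e_0,\tilde e_0)=(e_{-1},e_1)=1 ,
\end{equation}
with all other independent products zero. Then $d$ is self-adjoint and $E$ has no cohomology.

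Consider the enlarged stack $Z=Y\oplus(X\otimes E)$. Its action $S_Z$ is (\ref{sft}) with $Q$ replaced by $D=Q+[d,\cdot\,\}$, and with a supertrace over $E$. For $e\in E$ and $A\in\cA_{XX}$, the product $eA$ is an element of $\cA_{ZX}$, and
\[
D(eA)=(de)A+(-1)^{|e|}e\,QA,\qquad(eA)^\dd(e'A')=(e,e')A^\dd A' .
\]

\medskip\noindent{\bf Lemma 3.} {\it Let $\Pi\in\cA_{ZZ}$ have ghost number zero, with $\Pi^2=\Pi=\Pi^\dd$ and $1_Z-\Pi=Dk$. Then $S_Z$ is equivalent to its restriction to $\Pi\cA_{ZZ}\Pi$.}

\medskip\noindent{\it Proof.} Write the string field as $\chi=\Pi\chi\Pi+\chi_\perp$. Since $D\Pi=0$, this decomposition is preserved by $D$. It is orthogonal for the BV pairing.

We may assume $k=(1-\Pi)k(1-\Pi)$. Left multiplication by $k$ is a contracting homotopy on $(1-\Pi)\cA_{ZZ}$. Right multiplication by $k$, with a sign, is one on $\Pi\cA_{ZZ}(1-\Pi)$. So $\chi_\perp$ consists of trivial fields.\footnote{Here and below, a contracting homotopy $G$ can be made real and compatible with the pairing by averaging, and nilpotent by $G\to GDG$. Neither step introduces poles.}

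By cyclicity, a trace with exactly one factor of $\chi_\perp$ vanishes. Integrating out $\chi_\perp$ at tree level therefore sets it to zero. $\square$

\medskip
We apply this lemma twice. First take $\Pi=1_Y$. Its complement is the unit of $X\otimes E$, which is exact because $E$ has no cohomology. The restricted action is $S_Y$.

For the second application, define
\begin{equation}
F=f+e_0+\tfrac12D(\tilde e_0h)=f+e_0+\tfrac12(e_1h+\tilde e_0\,Qh)\ \in\cA_{ZX}.
\end{equation}
It is $D$-closed. The only non-vanishing product of basis vectors in $F^\dd F$ is that of $e_0$ with $\tilde e_0$. Moreover $Qh=1_X-f^\dd f$ is real. Hence
\begin{equation}
F^\dd F=f^\dd f+\tfrac12Qh+\tfrac12(Qh)^\dd=1_X
\end{equation}
holds exactly, and $\Pi=FF^\dd$ is a real closed projector.

Every block of $\cA_{ZZ}$ other than $\cA_{YY}$ contains a factor of $E$ or its dual, and is contracted by a constant matrix. The $YY$ block of $1_Z-\Pi$ is $1_Y-ff^\dd=Qh'$. Thus $1_Z-\Pi$ is exact, and Lemma 3 applies.

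The linear map $\Psi\to F\Psi F^\dd$ is a bijection from $\cA_{XX}$ to $\Pi\cA_{ZZ}\Pi$, with inverse $\chi\to F^\dd\chi F$. It preserves the differential, the product, the trace and the conjugation. In particular,
\begin{equation}
S_Z(F\Psi F^\dd)=S_X(\Psi).
\end{equation}
We conclude that $S_Y$ and $S_X$ are equivalent: each is obtained from $S_Z$ by setting trivial fields to zero. This part of the argument is exact and involves no expansion in the fields.

The map does depend on time. A Chan--Paton component $|w\rangle\langle w'|$ with exponent $\kappa$ on $X$ has exponent $\kappa+w-w'$ on $Y$. We can choose $h$, $h'$ and $k$ to respect this grading. Thus time translation on $Y$ corresponds to $\de_t+[W,\cdot\,]$ on $X$. Since the shifts $w-w'$ are real, they do not affect the domain (\ref{tube}).

\subsection{Field Redefinition between String Field Theory and Matrix Model}

It remains to show that $S_X$ is equivalent to the BV extension $S^0$ of (\ref{mm}) with $W=0$. All functionals below are single traces with kernels independent of $N$ and $\eta$, and we treat them as formal cyclic words.

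\paragraph{Integrating out the massive levels.}
At each level, $Q$ is a finite matrix with entries polynomial in $\kappa$. By (b) it is exact for all $\kappa\in{\mathbb C}$ when $\ell\ge2$. The Smith normal form over ${\mathbb C}[\kappa]$ then gives a contracting homotopy that is polynomial in $\kappa$.

Choose an integer $\ell_0\ge1+R^2/4$. Use the polynomial homotopy for $2\le\ell\le\ell_0$ and the Siegel propagator $b_0/L_0$ for $\ell>\ell_0$. An internal exponent in (\ref{tube}) has $|{\rm Im}\,\kappa|<R/2$, so no Siegel pole is met.

At level one there are six states, since $L^L_{-1}|0\rangle=0$. The state $c_0|\kappa\rangle$ and its BRST image form a trivial pair, because the coefficient of $c_{-1}c_1|\kappa\rangle$ in that image is a non-zero constant. We integrate out this pair too.

What remains is the tachyon $\Phi$, the gauge field $A_0$, its ghost $C$, and their antifields $\Phi^*$, $B\equiv A_0^*$ and $C^*$. The effective action $S=S_2+S_3+\cdots$ is regular and satisfies $\{S,S\}=0$. After constant rescalings, $S_2=S^0_2$. The differential $\delta_0=\{S_2^0,\cdot\}$ acts, up to signs, as
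\begin{equation}
\delta_0\Phi^*=(\kappa^2-1)\Phi,\qquad\delta_0A_0=\kappa\,C,\qquad\delta_0C^*=\kappa\,B,\label{d0}
\end{equation}
and annihilates $\Phi$, $C$ and $B$. We put $\delta_1=\{S^0_3,\cdot\}$.

\paragraph{Cohomology of $\delta_0$.}
Let $\cF_k$ be the space of regular single trace functionals of order $k$. Let $\cG_k$ be the space of unintegrated densities, whose kernels are holomorphic on
\[
\sum_i|{\rm Im}\,\kappa_i|+\Big|{\rm Im}\sum_i\kappa_i\Big|<R
\]
with no constraint on $\sum_i\kappa_i$. The time derivative multiplies a kernel by $\sum_i\kappa_i$, and
\begin{equation}
0\to\cG_k\xrightarrow{\ \de_t\ }\cG_k\to\cF_k\to0\label{ses}
\end{equation}
is exact. Both maps commute with $\delta_0$ and $\delta_1$.

The domain of the densities is preserved when one $\kappa_i$ is replaced by a real number. We can therefore divide a kernel with remainder by $\kappa_i^2-1$ or by $\kappa_i$, one leg at a time, without losing holomorphy. These divisions contract the complex (\ref{d0}) on each leg. Hence $H(\cG_k,\delta_0)$ is the space of cyclic words of length $k$ in the four letters
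\begin{equation}
x=\tfrac12(\Phi+\dot\Phi),\qquad y=\tfrac12(\Phi-\dot\Phi),\qquad C,\qquad B .
\end{equation}
Their ghost numbers are $0,0,1,-1$, and their $\de_t$ eigenvalues are $1,-1,0,0$.

Let $\cW^g_k$ be the span of the words of ghost number $g$ with equally many $x$'s and $y$'s. This is both the kernel and the cokernel of $\de_t$. The long exact sequence of (\ref{ses}) thus gives
\begin{equation}
0\to\cW^g_k\to H^g(\cF_k,\delta_0)\to\cW^{g+1}_k\to0 ,\label{ses2}
\end{equation}
compatibly with $\delta_1$ up to signs.

\paragraph{The cubic term.}
The difference $S_3-S_3^0$ is $\delta_0$-closed. We have $\cW^0_3=0$, while $\cW^1_3$ is spanned by $\Tr\,Cxy$, $\Tr\,Cyx$ and $\Tr\,CCB$. To find the class of the difference, represent it by a density $v$ and write $\delta_0v=\de_tu$. The component of this equation along $\Tr\,C\Phi\Phi$ is
\begin{equation}
\pm\kappa_1v_{A\Phi\Phi}\pm(\kappa_2^2-1)v_{C\Phi^*\Phi}\pm(\kappa_3^2-1)v_{C\Phi\Phi^*}=(\kappa_1+\kappa_2+\kappa_3)\,u_{C\Phi\Phi}.
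\end{equation}
Differentiate with respect to $\kappa_2$ at $(0,\pm1,\mp1)$. This expresses the first two coefficients of the class through the on-shell values of $v_{C\Phi^*\Phi}$. In the same way, the third is fixed by $v_{CCC^*}$ at zero exponents.

These couplings describe how a constant ghost acts on an on-shell tachyon and on itself. In the string field theory a constant ghost is cohomologous to the unit times a Chan--Paton matrix, so it acts by matrix multiplication. Once $C$ is normalized, this is $\delta\Phi=i[C,\Phi]$ and $\delta C=iC^2$, exactly as in $S^0$. The class therefore vanishes, and $S_3-S_3^0=\delta_0K$ with $K\in\cF_3$. The canonical transformation generated by $K$ sets $S_3=S_3^0$.

\paragraph{Possible higher interactions.}
On the four letters, $\delta_1$ acts as
\begin{equation}
\delta_1x=i[C,x],\quad\delta_1y=i[C,y],\quad\delta_1C=iC^2,\quad\delta_1B=i\{C,B\}+\sigma[x,y].\label{d1}
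\end{equation}
Here $\sigma\ne0$, since the last term is the Gauss law $[\Phi,\dot\Phi]=-2[x,y]$.

\medskip\noindent{\bf Lemma 4.} {\it Let $k\ge4$. Suppose that $I\in\cF_k$ has ghost number zero, that $\delta_0I=0$, and that $\delta_1I$ is $\delta_0$-exact. Then
\begin{equation}
I=\delta_0K+\delta_1K'+\gamma\int dt\,\Tr(xy)^{k/2},\qquad\delta_0K'=0,\label{nf}
\end{equation}
with $K\in\cF_k$, $K'\in\cF_{k-1}$ and $\gamma\in{\mathbb C}$. The last term is absent for odd $k$.}

\medskip\noindent{\it Proof.} We first compute the cohomology of $\delta_1$ on $\cW$. The words $\Tr\,C^k$ form a separate subcomplex and have ghost number $k\ge4$, so we may ignore them. Any other word has the form $\Tr(u_1C^{n_1}\cdots u_rC^{n_r})$ with $u_i\in\{x,y,B\}$.

Drop the term $\sigma[x,y]$ for the moment. Then $\delta_1$ acts on each gap $C^n$ separately. The two neighboring letters and the gap itself together send $C^n$ to $C^{n+1}$, with coefficient $\pm\frac i2(1-(-1)^n)$. The cohomology of a gap is thus concentrated at $n=0$, and only the words without $C$ survive.

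Now restore the dropped term by filtering with the number of $B$'s. The filtration is finite, because $\#x+\#y+2\#B$ is conserved. We are left with words in $x,y,B$ and the differential $B\to\sigma[x,y]$. These words have non-positive ghost number, so $H^1(\cW,\delta_1)=0$. At ghost number zero, the image of the differential identifies words that differ by a reordering of $x$ and $y$. So $H^0(\cW,\delta_1)$ at length $k$ is spanned by $\Tr(xy)^{k/2}$.

By the long exact sequence of (\ref{ses2}), the same word spans the ghost number zero cohomology of $\delta_1$ on $H(\cF,\delta_0)$ at order $k$. This is the statement (\ref{nf}). $\square$

\medskip
Suppose inductively that $S=S^0+I+I'+\cdots$, where $I$ has order $k\ge4$ and $I'$ has order $k+1$. The bracket $\{I,I\}$ has order $2k-2>k+1$. The master equation therefore gives $\delta_0I=0$ and $\delta_1I+\delta_0I'=0$, and Lemma 4 applies.

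Perform the canonical transformation generated by $K+K'$. It does not change the lower orders, because $\delta_0K'=0$. Its terms quadratic in the generator start at order $2k-3>k$. We arrive at
\begin{equation}
S=S^0+\gamma\int dt\,\Tr(xy)^{k/2}+(\text{order }k+1).\label{gam}
\end{equation}

\paragraph{Vanishing of $\gamma$.}
Since $\gamma$ is independent of $N$ and $\eta$, we may take a single $(1,1)$ brane. Kiermaier and Okawa \cite{KO} constructed, to all orders in $\lambda$, a solution of the cubic theory with leading term $\lambda\,c\cosh X^0$. It involves only the $X^0$ theory, the ghosts and the total stress tensor, so it is a solution on the ZZ-brane. At each order it contains finitely many exponents, all integers, and no powers of $t$.

Using our propagator order by order, we gauge transform it to the gauge in which the massive fields were integrated out. We then apply the canonical transformations made so far. All kernels are regular at integer exponents, so we obtain a solution of (\ref{gam}) of the same kind. After rescaling $\lambda$, it has $\Phi=\sum_r\lambda^r\Phi_r$ with $\Phi_1=e^t+e^{-t}$.

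For $N=1$ the action $S^0$ is free and $A_0$ decouples from $\Phi$. At leading order $x=\lambda e^t$ and $y=\lambda e^{-t}$. Absorbing $g_s$ into $\gamma$, the $\Phi$ equation at order $\lambda^{k-1}$ reads
\begin{equation}
(1-\de_t^2)\Phi_{k-1}+\frac k2\,\gamma\,(e^t+e^{-t})=0 .
\end{equation}
The first term has no component along $e^{\pm t}$, since $\Phi_{k-1}$ is a finite sum of exponentials. Hence $\gamma=0$, and the induction proceeds.

Step $k$ changes the fields only at order $k-2$ and higher, so the transformations compose to a formal power series with regular kernels. They can all be chosen real. Indeed, conjugation reverses the words and conjugates the kernels, in a way that does not involve $\eta$, and we can replace $K$ and $K'$ by their real parts.

This proves that $S_X$ is equivalent to $S^0$. Finally, replace every matrix field $\varphi$ by $e^{tW}\varphi\,e^{-tW}$. By the last paragraph of section 3.3, the new fields carry the same exponents as the fields on $Y$, and the action becomes (\ref{mm}). The matrix $W$ is anti-Hermitian with respect to $\eta$, so $e^{tW}\in U(p,q)$ and the reality condition is preserved. This completes the proof of the main claim.

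\section{Tension, Spectrum and Classical Solutions}

\subsection{Tension and Spectrum}

The proof used neither the values of the ZZ tensions nor the physical spectrum of the higher branes. They provide two checks.

Take $a=o$ in Lemma 2, so that $a'$ is the $(1,2)$ brane. Let $\nu x^{5/2}$ be the coefficient of the identity in $\psi(x)\bar\psi(0)$. The calculation that gave $-6$ now gives $P\simeq2\nu\,1_{a'}$, so $\nu=\frac12$. Cyclicity of the disk two point function, together with (\ref{ope}), requires $\nu\langle1\rangle_{a'}=\langle1\rangle_o$. The $(1,2)$ brane therefore has twice the tension of the $(1,1)$ brane. This agrees with the ratio $mn$ obtained from the boundary states \cite{ZZ,BRY}.

Next consider the $(1,n)$ brane. The linearized equation of (\ref{mm}) has $2n^2$ solutions, with exponents
\begin{equation}
\kappa=w-w'\pm1,\qquad w,w'=-\tfrac{n-1}2,\dots,\tfrac{n-1}2 .\label{spec}
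\end{equation}
The largest is $\kappa=n$, as required by the boundary primary of weight $1-n^2$.

To compare the full spectrum, put $\chi_l=\sum_{w=-l}^lz^w$. The open strings form $\bigoplus_{j=0}^{n-1}\cL_j$. By Lemma 1, the relative cohomology at ghost number one has the generating function
\begin{equation}
\chi_1+\sum_{j=1}^{n-1}(\chi_{j+1}+\chi_{j-1})=1+(z+z^{-1})\,\chi_{(n-1)/2}^2 .
\end{equation}
The right hand side is (\ref{spec}) together with the constant mode of the overall $U(1)$ gauge field. All the tachyons of a higher ZZ-brane are thus matrix elements of the ordinary tachyon, seen in the frame boosted by $e^{tW}$.

\subsection{Classical Solutions}

There is a closed formula that carries solutions on the elementary branes to solutions on $Y$. With $f$ and $h$ as in (\ref{f}), set
\begin{equation}
\Psi_Y=fGf^\dd,\qquad G=\Psi(1+h\Psi)^{-1}=(1+\Psi h)^{-1}\Psi .
\end{equation}
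Differentiating $(1+\Psi h)G=\Psi$ gives
\[
QG=(1+\Psi h)^{-1}(Q\Psi)(1+h\Psi)^{-1}+G(Qh)G .
\]
Using $f^\dd f=1-Qh$, we find
\begin{equation}
Q\Psi_Y+\Psi_Y^2=f\,(1+\Psi h)^{-1}(Q\Psi+\Psi^2)(1+h\Psi)^{-1}f^\dd .
\end{equation}
So $\Psi_Y$ solves the equation of motion whenever $\Psi$ does. It is real if $\Psi$ is real and $h$ is chosen real.

In the matrix model we can undo the boost and set $A_0=0$. The general solution is then $\Phi=x_0e^t+y_0e^{-t}$ with $[x_0,y_0]=0$. A diagonalizable pair describes $N$ independent inverted oscillators. The reality condition is the only difference from an ordinary stack: a matrix that is Hermitian with respect to $\eta$ can have up to $\min(p,q)$ pairs of complex conjugate eigenvalues. The $(1,2)$ brane, for example, has solutions with two real rolling eigenvalues and solutions with a complex conjugate pair.

This answers the question of \cite{CMY} in a formal neighborhood of the static branes. There the higher ZZ-branes add nothing to the complexified phase space of multiple $(1,1)$ branes. They select different real slices of it.

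\section{Implications for ZZ-instantons}

Sections 3.1--3.3 apply equally to the Dirichlet boundary condition in Euclidean time $\tau$. Strings stretched from $\tau$ to $\tau+2\pi\kappa$ form the module $F_\kappa$. By T-duality, their ordered correlators are those of $e^{\kappa X^0}$. The operators $O_\pm$ now connect instantons separated by $\pm\pi$, and the reflection about $\tau$ replaces $X^0\to-X^0$ in Lemma 2. The same proof gives
\begin{equation}
(1,n)\text{ instanton at }\tau\ \cong\ \bigoplus_{w=-(n-1)/2}^{(n-1)/2}\ (1,1)\text{ instanton at }\tau+2\pi w ,\label{inst}
\end{equation}
as an equivalence of complexified classical open string field theories.

This can be checked against the amplitudes of \cite{BRY}. The disk one point function of a closed string of energy $\omega$ is proportional to $\sinh(n\pi\omega)$, and
\[
\sinh(n\pi\omega)=\sinh(\pi\omega)\sum_we^{2\pi w\omega}.
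\]
The exponentiated cylinder between two $(1,n)$ instantons at separation $\Delta$ is
\[
Z_n(\Delta)=\frac{\Delta^2}{\Delta^2-4\pi^2n^2}.
\]
A telescoping product gives $\prod_{w,w'}Z_1\big(\Delta+2\pi(w-w')\big)=Z_n(\Delta)$, as (\ref{inst}) requires.

In \cite{BRY} the $(1,n)$ instantons were treated as sectors disconnected from the moduli space of $n$ elementary instantons. They are indeed distinct boundary conditions of the matter CFT. Relation (\ref{inst}) shows that in string field theory they are points of that moduli space. Neighboring instantons are separated there by $2\pi$, which is exactly where the two-instanton measure $Z_1$ has its pole. This suggests that their contributions are residues tied to the choice of integration contour. We have not derived that statement, which concerns the quantum measure.

\section{Conclusion}

We have shown that the classical cubic string field theory on any stack of ZZ-branes is equivalent to the gauged quadratic matrix model, to all orders and by regular field redefinitions. An $(m,n)$ brane consists of $mn$ eigenvalues, with an imaginary Wilson line and an indefinite Chan--Paton metric. The relation between higher and elementary branes is exact, and follows from the three products (\ref{iso}).

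The result has limits. It holds at tree level, and we have not studied the path integral measure or closed string back-reaction. The redefinition of section 3.4 is a formal power series, and we make no claim about its convergence. We have treated the bosonic string, so the type 0 case remains open. We have also worked with the cubic theory rather than BSFT. Section 3.4 applies to any BV formulation with the same free action, regular single trace kernels, the standard action of constant gauge transformations, and a rolling solution without secular terms. We have not verified these properties for BSFT.

It would be interesting to determine whether the $U(p,q)$ real slices have a role in the quantum theory. It would also be natural to apply section 3.3 to the minimal string, where it may promote the Seiberg--Shih relations to equivalences of open string field theories.

\begin{thebibliography}{99}
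\bibitem{MV} J.~McGreevy and H.~Verlinde, ``Strings from tachyons: the $c=1$ matrix reloaded,'' hep-th/0304224.
\bibitem{KMS} I.~Klebanov, J.~Maldacena and N.~Seiberg, ``D-brane decay in two-dimensional string theory,'' hep-th/0305159.
\bibitem{Sen} A.~Sen, ``Open-closed duality: lessons from matrix model,'' hep-th/0308068.
\bibitem{ZZ} A.~Zamolodchikov and Al.~Zamolodchikov, ``Liouville field theory on a pseudosphere,'' hep-th/0101152.
\bibitem{TT} T.~Takayanagi and S.~Terashima, ``$c=1$ matrix model from string field theory,'' hep-th/0503184.
\bibitem{Witten} E.~Witten, ``Noncommutative geometry and string field theory,'' Nucl.\ Phys.\ B {\bf268} (1986) 253.
\bibitem{CMY} M.~Cho, B.~Mazel and X.~Yin, ``Rolling tachyon and the phase space of open string field theory,'' arXiv:2310.17895.
\bibitem{BP} V.~Bernardes and R.~Poletti, ``Hamiltonian of open string field theory for time-dependent solutions,'' arXiv:2611.03941.
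\bibitem{Alex} S.~Alexandrov, ``$(m,n)$ ZZ branes and the $c=1$ matrix model,'' hep-th/0310135.
\bibitem{BRY} B.~Balthazar, V.~Rodriguez and X.~Yin, ``Multi-instanton calculus in $c=1$ string theory,'' arXiv:1912.07170.
\bibitem{Kaushik} R.~Kaushik, ``$c=1$, $R=1$ and $N\gg1$: ZZ instantons in 2D string theory and matrix integrals,'' arXiv:2501.14023.
\bibitem{SS} N.~Seiberg and D.~Shih, ``Branes, rings and matrix models in minimal (super)string theory,'' hep-th/0312170.
\bibitem{Kostov} I.~Kostov, ``Boundary ground ring in 2D string theory,'' hep-th/0312301.
\bibitem{BM} A.~Basu and E.~Martinec, ``Boundary ground ring in minimal string theory,'' hep-th/0509142.
\bibitem{GR} E.~Witten, ``Ground ring of two dimensional string theory,'' hep-th/9108004.
\bibitem{Hoso} K.~Hosomichi, ``Minimal open strings,'' arXiv:0804.4721.
\bibitem{EM} T.~Erler and C.~Maccaferri, ``String field theory solution for any open string background,'' arXiv:1406.3021.
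\bibitem{Laz} C.~Lazaroiu, ``Generalized complexes and string field theory,'' hep-th/0102122.
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, ``Local BRST cohomology in gauge theories,'' hep-th/0002245.
\bibitem{EFZ} H.~Erbin, A.~H.~F{\i}rat and B.~Zwiebach, ``Initial value problem in string-inspired nonlocal field theory,'' arXiv:2111.03672.
\bibitem{MY} R.~McRae and J.~Yang, ``An $sl_2$-type tensor category for the Virasoro algebra at central charge 25 and applications,'' arXiv:2202.07351.
\bibitem{Runkel} I.~Runkel, ``Boundary structure constants for the A-series Virasoro minimal models,'' hep-th/9811178.
\bibitem{CER} S.~Collier, L.~Eberhardt and V.~Rodriguez, ``Liouville theory on arbitrary surfaces and Virasoro crossing kernels,'' arXiv:2612.03690.
\bibitem{Kajiura} H.~Kajiura, ``Noncommutative homotopy algebras associated with open strings,'' math/0306332.
\bibitem{FGZ} I.~Frenkel, H.~Garland and G.~Zuckerman, ``Semi-infinite cohomology and string theory,'' Proc.\ Natl.\ Acad.\ Sci.\ {\bf83} (1986) 8442.
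\bibitem{LZ} B.~Lian and G.~Zuckerman, ``2D gravity with $c=1$ matter,'' Phys.\ Lett.\ B {\bf266} (1991) 21.
\bibitem{FS} I.~Frenkel and K.~Styrkas, ``Modified regular representations of affine and Virasoro algebras, VOA structure and semi-infinite cohomology,'' math/0409117.
\bibitem{KO} M.~Kiermaier and Y.~Okawa, ``Exact marginality in open string field theory: a general framework,'' arXiv:0707.4472.
\end{thebibliography}

\end{document}
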